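# VECTOR BUNDLES ON $G(k,n)$ WITHOUT INTERMEDIATE COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

On a projective space, a vector bundle without intermediate cohomology is a sum of line bundles (Horrocks, [Ho]). On a smooth quadric one must add the twists of the spinor bundles (Knörrer, [Kn]), and such finite lists are exceptional (see [BGS]). Arrondo and Graña [AG] found a substitute on the Grassmannian $G(1,4)$. There, every indecomposable bundle without intermediate cohomology, other than a line bundle, is up to a twist a direct summand of a single extension whose ends are sums of six fixed bundles.

For larger Grassmannians, the results we know are of three kinds.

- Sums of line bundles, and sums of certain universal bundles, are characterized by additional vanishings ([Ot], [AM], [AT]).
- The irreducible homogeneous bundles without intermediate cohomology are classified ([CM]).
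- When $k+1$ and $n+1$ are coprime, the cone over $G(k,n)$ has a non-commutative crepant resolution ([SV] for $k=1$, [D] in general). This gives resolutions of length $\dim G(k,n)-1$ by twists of finitely many bundles.

We extend the theorem of [AG] to all Grassmannians, with the optimal number of extensions. For $1\le k\le n-2$, set
$$d=k(n-k-1)-1=\dim G(k,n)-(n+1).$$
We construct $\binom{n+1}{k+1}-(n+1)$ homogeneous bundles without intermediate cohomology with the following property (Theorem 3.5). *Every bundle $F$ on $G(k,n)$ without intermediate cohomology has a resolution*
$$0\to{\cal G}_d\to\cdots\to{\cal G}_0\to F\to0$$
*by sums of twists of these bundles and of line bundles.* Moreover, up to line bundle summands, the bundles without intermediate cohomology are exactly those obtained by $d$ successive extensions from sums of twists of a fixed finite list. No other direct summands have to be taken. *In neither statement can $d$ be lowered, even with a countable list of arbitrary coherent sheaves.*

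For $G(1,4)$ we obtain a classification (Theorem 3.2). Apart from two bundles, the indecomposable ones correspond bijectively, up to a twist, to the indecomposable representations of an explicit quiver with five vertices. In [AG] all the building blocks of a bundle carry the same twist. We show that this is impossible when $d\ge2$ (Proposition 3.3).

The method is to find a tilting object in a stable category of Cohen–Macaulay modules. This was done for quotient singularities in [IT] and for some complete intersections in [Ge]. Stable categories of hereditary type appear in [Ha] for some Segre products and in [Ge] for del Pezzo surfaces. Our starting point is Fonarev's exceptional collection [Fo].

The first section collects the known results that we use. The second constructs the tilting object. The third deduces the statements above and ends with the main theorem.

## §1. Preliminaries

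We work over $\mathbb C$. Let $G=G(k,n)$ be the variety of $k$-planes in $\mathbb P^n=\mathbb P(V)$, with universal sequence
$$0\to\check{\cal S}\to V\otimes{\cal O}_G\to{\cal Q}\to0,\tag{1.1}$$
where a check denotes the dual. The ranks of ${\cal Q}$ and ${\cal S}$ are $a=k+1$ and $b=n-k$, and we assume $a,b\ge2$. Put $v=a+b$ and $N=ab=\dim G$, so that $\omega_G={\cal O}_G(-v)$ and $d=N-v$.

The Plücker coordinate ring $R$ is a Koszul Gorenstein algebra with an isolated singularity. We write $H^i_*(F)=\bigoplus_tH^i(F(t))$.

**Definition.** A vector bundle $F$ has *no intermediate cohomology*, or is *ACM*, if $H^i_*(F)=0$ for $0<i<N$.

The functor $H^0_*$ identifies ACM bundles with graded maximal Cohen–Macaulay $R$-modules. Let $\mathbf T$ be the category of ACM bundles modulo the maps that factor through sums of line bundles. It is a Krull–Schmidt category, and two bundles are isomorphic in it if and only if they differ by line bundle summands.

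By [B], $\mathbf T$ is triangulated, and is the quotient of the bounded derived category of finitely generated graded $R$-modules by the perfect complexes. The object $F[-1]$ corresponds to the first syzygy of $H^0_*(F)$. We write $\underline{\rm Ext}^q(E,F)={\rm Hom}_{\mathbf T}(E,F[q])$ for all $q\in\mathbb Z$. Dimension shifting gives
$$\underline{\rm Ext}^q(E,F)={\rm Ext}^q(E,F)\qquad\text{for }0<q<N.\tag{1.2}$$

We use the autoequivalence $\sigma F=F(1)[-1]$, familiar from Koszul duality. Graded Auslander–Reiten duality (see [IT]) says that $(-v)[N]$ is a Serre functor of $\mathbf T$, that is,
$$\underline{\rm Ext}^q(E,F)^*\cong\underline{\rm Ext}^{N-q}(F,E(-v))=\underline{\rm Ext}^{d-q}(\sigma^vF,E).\tag{1.3}$$

The groups in non-positive degree are handled by the following lemma.

**Lemma 1.1.** *Let $E,F$ be ACM bundles, and put $M=H^0_*(E)$, $M'=H^0_*(F)$.*

*a) If $M$ is generated in degree $e$ and $M'$ vanishes in degrees $<f$, then $\underline{\rm Ext}^{-r}(E,F)=0$ for all $r\ge0$ with $f+r>e$.*

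*b) Let $B_\bullet$ be the bar complex $B_p=M'\otimes R_+^{\otimes p}\otimes M$ (tensor products over $\mathbb C$), augmented by $B_{-1}=H^0_*(E\otimes F)$. Then $\underline{\rm Ext}^{-p-1}(\check E,F(i))=H_p(B_\bullet)_i$ for $p\ge-1$.*

*Proof.* The $r$-th minimal syzygy of $M'$ vanishes in degrees $<f+r$, which gives a).

For b), splice a free resolution of ${\rm Hom}_R(M,R)$ with the dual of a free resolution of $M$. This is a complete resolution of $H^0_*(\check E)$. Applying ${\rm Hom}_R(-,M')$, we get ${\rm Tor}_p^R(M',M)$ in degree $-p-1$ for $p\ge1$. In degrees $-1$ and $0$ we get the kernel and the cokernel of $M'\otimes_RM\to H^0_*(E\otimes F)$. These are the homology groups of $B_\bullet$. ∎

For $i\in\mathbb Z$, define an exact functor $\rho_i:D^b(G)\to\mathbf T$ by $\rho_i(X)=\bigoplus_{t\ge i}R\Gamma(X(t))$. For an ACM bundle $F$,
$$\rho_i(F)=F\quad\text{if }H^0(F(t))=0\text{ for }t<i\ \text{ and }\ H^N(F(t))=0\text{ for }t\ge i.\tag{1.4}$$

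**Theorem 1.2.** (Orlov, [Or], Theorem 2.5 and its proof) *For each $i$ there is a fully faithful exact functor $\Phi_i:\mathbf T\to D^b(G)$ with $\rho_i\Phi_i\cong{\rm id}$, and a semiorthogonal decomposition*
$$D^b(G)=\langle{\cal O}_G(-i-v+1),\dots,{\cal O}_G(-i),\Phi_i\mathbf T\rangle.$$

For a Young diagram $\lambda$, let $\lambda'$ be its transpose and $\Sigma^\lambda$ its Schur functor. For $0\le i<v$, let $Y_i$ be the set of diagrams $(\lambda_1,\dots,\lambda_a)$ such that
$$a\lambda_h\le b(a-h)\ \text{ for }h=1,\dots,a,\quad\text{with strict inequality whenever }hv\le ai.$$
Then $Y_0\supset\dots\supset Y_{v-1}$, and each $Y_i$ is closed under taking subdiagrams. Every $\lambda\in Y_0$ satisfies $\lambda_1<b$, $\lambda'_1<a$ and $|\lambda|<N$.

**Theorem 1.3.** (Fonarev, [Fo], Theorem 4.1) *The bundles $\Sigma^\lambda{\cal Q}(i)$, with $0\le i<v$ and $\lambda\in Y_i$, suitably ordered, form a full exceptional collection in $D^b(G)$. For $0<i<v$, $\lambda\in Y_i$ and $\mu\in Y_0$, one has ${\rm Ext}^\bullet(\Sigma^\lambda{\cal Q}(i),\Sigma^\mu{\cal Q})=0$.*

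We use Bott's theorem (see [W]) in the following form. The bundle $\Sigma^\alpha{\cal Q}\otimes\Sigma^\beta\check{\cal S}$ is the direct image of the line bundle of weight $(\alpha,\beta)$ on the variety of complete flags. Add $(a,a-1,\dots,1-b)$ to this weight. If two entries coincide, there is no cohomology. Otherwise there is cohomology in exactly one degree, the number of inversions. If $(\alpha,\beta)$ is non-increasing, then $H^0=\Sigma^{(\alpha,\beta)}V$.

**Remark 1.4.** For $\lambda\in Y_0$, the bundles $\Sigma^\lambda{\cal Q}$ and $\Sigma^{\lambda'}\check{\cal S}$ are ACM. For the first one, intermediate cohomology would require the $b$ entries $0,\dots,1-b$ to fit between two consecutive entries among the first $a$. This forces $\lambda_h-\lambda_{h+1}\ge b$ for some $h$, which is impossible. The second case is symmetric.

Their modules of sections are generated in degrees $0$ and $\lambda'_1$ respectively. Indeed, these are the first degrees with sections, and all the non-zero graded pieces are irreducible representations.

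For classes of objects $\mathbf A,\mathbf B$ in a triangulated category, $\mathbf A*\mathbf B$ denotes the class of those $X$ fitting in a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\mathbf A$, $X''\in\mathbf B$. This operation is associative, and
$${\rm Hom}(\mathbf B,\mathbf A[1])=0\quad\Longrightarrow\quad\mathbf A*\mathbf B=\mathbf A\oplus\mathbf B\subset\mathbf B*\mathbf A.\tag{1.5}$$

## §2. Construction of the basic bundles

We will interpolate between the bundles $\Sigma^\lambda{\cal Q}$ and $\Sigma^{\lambda'}\check{\cal S}$, which belong to Kapranov's two dual collections ([Ka]). This requires two vanishing lemmas, one in positive and one in non-positive degree.

**Lemma 2.1.** *Let $\lambda,\mu\in Y_0$, $j\ge0$ and $q>0$. If ${\rm Ext}^q(\Sigma^\lambda{\cal Q},\Sigma^{\mu'}\check{\cal S}(j))\ne0$, then $q\le\lambda_1-j+|\mu|-\mu_1$.*

*Proof.* The sequence in Bott's theorem is $(x_a,\dots,x_1,z_1,\dots,z_b)$, where
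$$x_i=i-\lambda_i+j\ge1-b,\qquad z_r=\mu'_r+1-r.$$
Labelling the steps of the boundary path of $\mu$ shows that the complement of $\{z_1,\dots,z_b\}$ in $[1-b,a]$ consists of the increasing numbers $y_h=h-\mu_h$, for $h=1,\dots,a$. Hence exactly $\mu_h$ of the $z_r$ exceed $y_h$.

Since there is no repetition, each $x_i$ either exceeds $a$ and gives no inversion, or equals some $y_h$ and gives $\mu_h$ inversions. As $q>0$ and $x_1$ is the smallest $x_i$, we have $x_1=y_h$ for some $h$ with $\mu_h>0$. Thus $q\le\mu_h+\dots+\mu_a$. Finally,
$$\mu_h=\lambda_1-j+(h-1)\le\lambda_1-j+\sum_{i=2}^h\mu_i,$$
and substituting this for the first summand proves the bound. ∎

The next proof is Priddy's argument for algebras with a PBW basis ([P]). See [IM] for related statements on Schubert varieties.

**Lemma 2.2.** *Let $\lambda,\mu\in Y_0$, $E=\Sigma^\lambda\check{\cal Q}(\lambda_1)$ and $F=\Sigma^{\mu'}\check{\cal S}(\mu'_1)$. For $i\ge0$, the degree $i$ part of the complex $B_\bullet$ of Lemma 1.1 is exact except at $B_i$. Hence $\underline{\rm Ext}^q(\check E,F(i))=0$ for $-i\le q\le0$.*

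*Proof.* The weight of $E$ is a diagram $\alpha$ whose columns have length $<a$. The weight of $F$ is a diagram $\beta$ whose columns have length $>a$. The bundle $E\otimes F$ is irreducible of weight $\alpha+\beta$.

Neither $E$ nor $F$ has sections in negative twists. For $t\ge0$, the sections of ${\cal O}_G(t)$, $E(t)$, $F(t)$ and $E\otimes F(t)$ are the spaces $\Sigma^\gamma V$, where $\gamma$ is obtained by inserting $t$ columns of length $a$ into $\emptyset$, $\alpha$, $\beta$ and $\alpha+\beta$ respectively. All the products in $B_\bullet$ are those of the multihomogeneous coordinate ring of the flag variety.

Recall the straightening law in this ring ([Fu], §§8.1, 8.4, 9.3). A filling of $\gamma$ by $1,\dots,v$ with increasing columns represents a product of Plücker coordinates. The semistandard fillings form a basis of $\Sigma^\gamma V$. Any other filling is a linear combination of strictly larger semistandard ones, where two fillings are compared at the lowest differing box of the rightmost differing column. This order is preserved when the same columns are attached to both fillings.

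Now fix the shape formed by the columns of $\beta$, then $i$ columns of length $a$, then the columns of $\alpha$. Let $I$ be the set of the $i+1$ gaps before, between and after the columns of length $a$. A basis of $(B_p)_i$, for $p\ge-1$, is given by the pairs $(w,J)$ where $w$ is a filling, $J\subset I$ has $p+1$ elements, and cutting $w$ along $J$ leaves semistandard pieces. The last condition says that $J$ contains the set $D(w)$ of gaps across which some row of $w$ decreases.

The differential removes the elements $g$ of $J$ one at a time, with alternating signs. If $g\notin D(w)$, the result is $(w,J\setminus g)$. If $g\in D(w)$, it is a combination of pairs $(w',J\setminus g)$ with $w'>w$.

So the complex is filtered by the order on $w$. A non-zero graded piece has as basis the sets $J$ with $D(w)\subset J\subset I$. Up to signs and a shift, it is the augmented chain complex of the simplex with vertex set $I\setminus D(w)$. It is therefore exact unless $D(w)=I$, and in that case it is concentrated in $p=i$. ∎

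**Definition.** For a non-empty $\lambda\in Y_0$, define the following objects of $\mathbf T$:
$$\Delta_\lambda=\Sigma^\lambda{\cal Q}\,[1-\lambda_1],\qquad\nabla_\lambda=\Sigma^{\lambda'}\check{\cal S}\,[\,|\lambda|+1-\lambda_1].$$

These shifts are suited to the inequality
$$|\lambda|+1-\lambda_1\ge\lambda_1',\tag{2.1}$$
which says that a diagram contains its first hook.

**Proposition 2.3.** *For non-empty $\lambda,\mu\in Y_0$ and $j\ge0$:*

*a) $\underline{\rm Ext}^m(\Delta_\lambda,\sigma^j\nabla_\mu)=0$ for $m>0$;*

*b) $\underline{\rm Ext}^m(\nabla_\lambda,\sigma^j\Delta_\mu)=0$ for $m<0$.*

*Proof.* The group in a) is $\underline{\rm Ext}^q(\Sigma^\lambda{\cal Q},\Sigma^{\mu'}\check{\cal S}(j))$ with
$$q=m+\lambda_1-j+|\mu|-\mu_1.$$
If $0<q<N$, it vanishes by (1.2) and Lemma 2.1.

If $q\ge N$, it is dual to $\underline{\rm Ext}^{N-q}(\Sigma^{\mu'}\check{\cal S}(j),\Sigma^\lambda{\cal Q}(-v))$. This vanishes by Lemma 1.1 a), with $e=\mu_1'-j$ and $f=v$.

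If $q\le0$, put $i=j-\lambda_1-\mu_1'$. In the notation of Lemma 2.2, the group is $\underline{\rm Ext}^q(\check E,F(i))$. By (2.1) we have $q\ge-i$, so $i\ge0$ and that lemma applies.

The group in b) is $\underline{\rm Ext}^{-r}(\Sigma^{\lambda'}\check{\cal S},\Sigma^\mu{\cal Q}(j))$ with
$$r=(|\lambda|+1-\lambda_1)+(\mu_1-1)+j-m>\lambda_1'+j.$$
It vanishes by Lemma 1.1 a), with $e=\lambda_1'$ and $f=-j$. ∎

Let $\mathbf T_\Delta$ be the class of iterated extensions of the objects $\Delta_\lambda[m]$ with $m\le0$. Let $\mathbf T_\nabla$ be that of the objects $\nabla_\lambda[m]$ with $m\ge0$. Both classes include $0$. Proposition 2.3 gives
$$\underline{\rm Ext}^m(X,\sigma^jX')=0\qquad\text{for }X,X'\in\mathbf T_\Delta\cap\mathbf T_\nabla,\ j\ge0,\ m\ne0.\tag{2.2}$$

We produce objects in this intersection by the procedure that gives tilting modules over quasi-hereditary algebras ([Ri]; see [AH] for a triangulated version). Let $\mathbf T_{<\lambda}$ be the triangulated subcategory generated by the $\Sigma^\nu{\cal Q}$ with $\nu\subsetneq\lambda$.

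**Proposition 2.4.** *For each non-empty $\lambda\in Y_0$ there is an object $E_\lambda\in\mathbf T_\Delta\cap\mathbf T_\nabla$, with a morphism $\Delta_\lambda\to E_\lambda$ whose cone lies in $\mathbf T_{<\lambda}$.*

*Proof.* The Schur complex of (1.1) (see [W], §2.4) is an exact sequence
$$0\to\Sigma^{\lambda'}\check{\cal S}\to C^0\to\dots\to C^{|\lambda|}=\Sigma^\lambda{\cal Q}\to0,\qquad C^p=\bigoplus_{\nu\subset\lambda,\ |\nu|=p}\Sigma^{\lambda'/\nu'}V\otimes\Sigma^\nu{\cal Q}.\tag{2.3}$$
Its terms are ACM and $|\lambda|<N$, so it stays exact after applying $H^0_*$. It therefore yields a triangle $\Delta_\lambda\to\nabla_\lambda\to C$ in $\mathbf T$, with $C\in\mathbf T_{<\lambda}$.

By induction on $|\lambda|$, the objects $E_\nu$ with $\emptyset\ne\nu\subsetneq\lambda$ exist, and they generate $\mathbf T_{<\lambda}$. Let $\mathbf E$ be the class of their finite direct sums. By (2.2) and (1.5), $C$ lies in $\mathbf E[-r]*\dots*\mathbf E[r]$ for some $r\ge1$. Hence there is a triangle $C'\to C\to C''$ with
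$$C'\in\mathbf E[-r]*\dots*\mathbf E\subset\mathbf T_\Delta,\qquad C''[-1]\in\mathbf E*\dots*\mathbf E[r-1]\subset\mathbf T_\nabla.$$
Complete the composite $\nabla_\lambda\to C\to C''$ to a triangle $E_\lambda\to\nabla_\lambda\to C''$. Then $E_\lambda\in\mathbf T_\nabla$. The octahedral axiom gives a triangle $\Delta_\lambda\to E_\lambda\to C'$, which proves the remaining assertions. ∎

**Definition.** We set
$$P=\bigoplus_{i=0}^{v-1}\ \bigoplus_{\emptyset\ne\lambda\in Y_i}\sigma^iE_\lambda,\qquad A={\rm End}_{\mathbf T}(P).$$
We represent $P$ and its shifts $P[p]$ by ACM bundles without line bundle summands. The indecomposable summands of $P$ will be called the *basic bundles*.

**Theorem 2.5.** *a) $\underline{\rm Ext}^m(P,\sigma^jP)=0$ for all $m\ne0$ and $j\ge0$.*

*b) There is an exact equivalence $\mathbf T\cong D^b({\rm mod}\,A)$ taking $P$ to $A$.*

*c) The global dimension of $A$ is $d$, and there are $\binom va-v$ basic bundles up to isomorphism.*

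*Proof.* We first claim that
$$\underline{\rm Ext}^q(\Sigma^\nu{\cal Q}(u),\Sigma^\kappa{\cal Q})=0\qquad\text{for all }q\in\mathbb Z,\ 0<u<v,\ \nu\in Y_u,\ \kappa\in Y_0.\tag{2.4}$$
For $0<q<N$ this is Theorem 1.3. For $q\le0$ it is Lemma 1.1 a), with $e=-u$ and $f=0$. For $q\ge N$ it follows from (1.3) and the same lemma, with $e=0$ and $f=v-u$.

To prove a), we must consider $\underline{\rm Ext}^m(\sigma^iE_\lambda,\sigma^lE_\mu)$ with $\lambda\in Y_i$, $\mu\in Y_0$ and $l\ge0$. If $l\ge i$, we apply (2.2). If $l<i$, we apply (2.4) with $u=i-l$. This is possible because $E_\lambda$ is built from shifts of bundles $\Sigma^\nu{\cal Q}$ with $\nu\in Y_i\subset Y_u$, and $E_\mu$ from shifts of bundles $\Sigma^\kappa{\cal Q}$ with $\kappa\in Y_0$.

The functor $\rho_{1-v}$ is essentially surjective by Theorem 1.2. By (1.4), it takes each bundle of Theorem 1.3 to itself. Hence every object of $\mathbf T$ is built from sums of shifts of those bundles by a bounded number of extensions. By Proposition 2.4, the same holds with the summands of $P$ in their place.

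Together with a), this shows that $P$ is a tilting object. By Keller's theorem ([Ke]), $\mathbf T$ is then equivalent to the category of perfect complexes over $A$. The uniform bound on the number of extensions forces $A$ to have finite global dimension ([Ro], Proposition 7.25). This proves b).

Being finite, the global dimension is the largest $m$ with ${\rm Ext}^m_A(A^*,A)\ne0$, where $A^*={\rm Hom}_{\mathbb C}(A,\mathbb C)$. The Serre functor takes $A$ to $A^*$, so $A^*$ corresponds to $\sigma^{-v}P[d]$. Thus
$${\rm Ext}^m_A(A^*,A)=\underline{\rm Ext}^{m-d}(P,\sigma^vP),$$
which vanishes for $m\ne d$. Finally, the number of basic bundles is the rank of $K_0(\mathbf T)$, which is $\binom va-v$ by Theorem 1.2. ∎

**Remark.** Parts a) and c) show that $A$ is $d$-representation infinite in the sense of [HIO] when $d\ge1$. Also, every summand $B$ of any $P[p]$ satisfies ${\rm Ext}^1(B,B)=0$. It is therefore homogeneous: $g^*B\cong B$ for all $g\in SL(V)$.

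**Example 2.6.** For Grassmannians of lines, all the diagrams have one row. By (2.3), $\nabla_{(j)}$ is an iterated extension of the $\Delta_{(p)}$ with $p\le j$. So we can take $E_{(j)}=\bigwedge^j\check{\cal S}\,[1]$, and in particular $E_{(1)}={\cal Q}$.

On $G(1,3)$ the basic bundles are the two spinor bundles ${\cal Q}$ and $\check{\cal S}(1)$.

On $G(1,4)$ we get $P=\bigoplus_{i=0}^4\sigma^i{\cal Q}$. Theorem 2.5 also holds for $\sigma^{-2}P$, and on $G(1,4)$ we use this object as $P$ from now on. Writing $P_i=\sigma^{i-2}{\cal Q}$, its summands are
$$P_0=\check K,\quad P_1={\cal S},\quad P_2={\cal Q},\quad P_3=\check{\cal S}(1),\quad P_4=K(1),$$
where $K$ is the kernel of $\bigwedge^2V^*\otimes{\cal O}_G\to\bigwedge^2{\cal S}$. Up to twists, these are five of the six bundles of [AG]. The sixth, of rank 18, is the dual of $\check K[1]$.

## §3. Vector bundles without intermediate cohomology

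We identify $\mathbf T$ with $D^b({\rm mod}\,A)$. Theorem 2.5 describes ACM bundles in terms of all the shifts $P[m]$. To obtain a finite list, we must trade these shifts for twists.

Let $\mathbf P$ be the class of finite direct sums of basic bundles. Let $\mathbf U$ be the class of complexes with cohomology in degrees $\le0$. Its right orthogonal $\mathbf U^\perp$ consists of the complexes with cohomology in degrees $\ge1$.

The class $\mathbf U$ is generated under extensions by the $\mathbf P[m]$ with $m\ge0$, and it contains $\sigma P$ by Theorem 2.5 a). Hence $\sigma\mathbf U\subset\mathbf U$ and $\mathbf U^\perp\subset\sigma\mathbf U^\perp$. Since $X(1)=\sigma X[1]$, we get
$$\mathbf U(1)\subset\mathbf U[1]\subset\mathbf U,\qquad\mathbf U^\perp\subset\mathbf U^\perp[1]\subset\mathbf U^\perp(1).\tag{3.1}$$
In particular, each object lies in $\mathbf U(-c)\cap\mathbf U^\perp(c+1)$ for $c\gg0$. We put $\mathbf F=\mathbf U\cap\mathbf U^\perp(1)$.

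**Lemma 3.1.** *a) Each object of $\mathbf T$ lies in $\mathbf F(c)*\mathbf F(c-1)*\dots*\mathbf F(-c)$ for some $c$.*

*b) $\mathbf F\subset\mathbf P*\mathbf P[1]*\dots*\mathbf P[d]$.*

*Proof.* Let $X\in\mathbf U(e)\cap\mathbf U^\perp(c+1)$ with $e<c$. Truncation gives a triangle $X'\to X\to X''$ with $X'\in\mathbf U(c)$ and $X''\in\mathbf U^\perp(c)$. Rotating it and using (3.1), we get $X'\in\mathbf U^\perp(c+1)$ and $X''\in\mathbf U(e)$. So $X'\in\mathbf F(c)$, and a) follows by induction on $c-e$.

If $X\in\mathbf F$, then $X\in\sigma\mathbf U^\perp[1]\subset\sigma^v\mathbf U^\perp[1]$. This means that $\underline{\rm Ext}^m(\sigma^vP,X)=0$ for $m<0$. By (1.3), $\underline{\rm Ext}^m(X,P)=0$ for $m>d$. As also $X\in\mathbf U$, the minimal complex of projective $A$-modules representing $X$ lies in degrees $-d,\dots,0$. This is b). ∎

When $d=1$, this leads to a classification.

**Definition.** Let $\Gamma$ be the quiver with vertices $0,\dots,4$ and five arrows along each of
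$$0\to2,\qquad2\to4,\qquad1\to4,\qquad1\to3,\qquad0\to3.$$

**Theorem 3.2.** *On $G(1,4)$, the algebra $A$ is the path algebra of $\Gamma$. Let $F$ be an indecomposable bundle without intermediate cohomology which is not a twist of ${\cal O}_G$ or of $\check K[1]$. Then there is exactly one integer $l$ such that $\underline{\rm Ext}^m(P,F(l))=0$ for all $m\ne0$. The assignment*
$$F\mapsto{\rm Hom}_{\mathbf T}(P,F(l))$$
*is a bijection from these bundles, up to isomorphism and twist, onto the isomorphism classes of indecomposable finite-dimensional representations of $\Gamma$.*

*Proof.* By (2.4), $\underline{\rm Ext}^\bullet(P_i,P_j)=0$ for $0\le j<i\le4$. Put $h_j=\dim{\rm Hom}_{\mathbf T}({\cal Q},\sigma^j{\cal Q})$. Then $h_0=1$, and $h_1=0$ because $H^0(\check{\cal Q}\otimes\check{\cal S}(1))=0$.

For $i\ge0$, the isomorphism ${\cal Q}\cong\check{\cal Q}(1)$ gives $h_{i+2}=\dim\underline{\rm Ext}^{-i-1}(\check{\cal Q},\check{\cal S}(1+i))$. By Lemmas 1.1 and 2.2, applied to ${\cal Q}$ and $\check{\cal S}(1)$, this is up to sign an Euler characteristic of the bar complex. Weyl's dimension formula gives the Hilbert series of ${\cal Q}$, $\check{\cal S}(1)$, ${\cal O}_G$ and ${\cal Q}\otimes\check{\cal S}(1)$. Modulo $t^3$ we obtain
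$$h_2-h_3t+h_4t^2=\frac{(5+40t+175t^2)(10+75t+315t^2)}{1+10t+50t^2}-(45+280t+1050t^2)=5-5t+25t^2.$$

The algebra $A$ is basic of global dimension one, hence a path algebra. Its quiver has $h_j$ paths from $i$ to $i+j$. So there are no arrows $i\to i+1$, five arrows $i\to i+2$, five arrows $i\to i+3$, and $25-5\cdot5=0$ arrows $0\to4$. This is $\Gamma$, which is isomorphic to its opposite.

Every indecomposable object $X$ is now a shifted module, so it lies in $\mathbf U$ or in $\mathbf U^\perp$, and the same holds for its twists. If $j$ is the largest integer with $X\in\mathbf U(j)$, it follows that $X\in\mathbf F(j)$. By (3.1), no other $\mathbf F(j')$ contains $X$. It remains to list the indecomposable objects of $\mathbf F$.

By (3.1), $\mathbf F$ contains all modules. By Lemma 3.1 b), its only other possible indecomposable objects are the $P_i[1]$. Now $P_i[1]\in\mathbf F$ if and only if
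$$\underline{\rm Ext}^m(P_1\oplus\dots\oplus P_5,P_i)=0\quad\text{for }m\le0.$$
This fails for $i=1,\dots,4$. It holds for $i=0$, because $\underline{\rm Ext}^m(P_5,P_0)$ is dual to $\underline{\rm Ext}^{1-m}(P_0,P_0)$. Thus $P_0[1]=\check K[1]$ is the only additional object. ∎

In the theorem of [AG], one twist brings an indecomposable bundle within reach of a fixed finite list. The next result shows that $G(1,4)\cong G(2,4)$ is the last Grassmannian where this happens.

**Proposition 3.3.** *Assume $d\ge2$. There is no finite set of ACM bundles such that every indecomposable ACM bundle has a twist which is a direct summand of an iterated extension of members of the set.*

*Proof.* There is a $c$ such that $\underline{\rm Ext}^m(P,\sigma^jP)=0$ for $|m|>c$ and all $j\in\mathbb Z$. Indeed, Theorem 2.5 a) covers $j\ge0$, duality then covers $j\le-v$, and only finitely many $j$ remain.

Suppose that a finite set as in the statement exists. Since $P$ generates $\mathbf T$, after increasing $c$ we have $\underline{\rm Ext}^m(P,\sigma^jX)=0$ for $|m|>c$, all $j$ and every $X$ in the set. This vanishing passes to extensions and direct summands. As $X(j)=\sigma^jX[j]$, every indecomposable complex of $A$-modules has its cohomology in an interval of length $2c$. Its minimal projective resolution then has length at most $2c+d$.

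By the theorem of Happel and Zacharia ([HZ]), such a uniform bound implies that $\mathbf T\cong D^b({\cal H})$ for a hereditary abelian category ${\cal H}$. Each indecomposable $X$ then lies in a single ${\cal H}[\varphi(X)]$, and a non-zero map $X\to X'$ forces $\varphi(X')-\varphi(X)\in\{0,1\}$.

By (1.3) there is a non-zero map $\sigma^vX\to X[d]$, so
$$\varphi(\sigma^vX)\ge\varphi(X)+d-1>\varphi(X).$$
Hence ${\rm Hom}_{\mathbf T}(P,\sigma^{vr}P)=0$ for $r\gg0$. With Theorem 2.5 this gives $\sigma^{vr}P=0$, which is absurd. ∎

We must therefore allow the building blocks to be twisted independently. The following lower bound combines Theorem 1.2 with Rouquier's local argument ([Ro]), in the countable form used in [Ol].

**Proposition 3.4.** *Fix a countable set of coherent sheaves on $G$, and let $\mathbf C\subset D^b(G)$ be the class of finite direct sums of shifts of their twists. Then some ACM bundle is not a direct summand of any object of $\mathbf C*\dots*\mathbf C$ ($d$ factors).*

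*Proof.* We may assume $d\ge1$. Put $\Psi=\Phi_0\rho_{N+1}$. Since $\mathbb C$ is uncountable, there is a point $x\in G$ at which all the cohomology sheaves of all the objects of $\Psi(\mathbf C)$ have free stalks. The stalk at $x$ of any such object is then a sum of shifted free ${\cal O}_{G,x}$-modules.

The module $M=\bigoplus_{t\ge0}H^0({\cal O}_x(t))$ has depth one, and has a linear resolution over the polynomial ring on $R_1$. Since $R$ is Koszul, $M$ has a linear resolution over $R$ as well ([AE]). Its $N$-th and $(N+1)$-th syzygies define ACM bundles $F'$ and $F$, with an exact sequence
$$0\to F\to{\cal O}_G(-N)^{\oplus r}\to F'\to0.$$
We have $H^0(F(t))=0$ for $t\le N$ by minimality, and $H^N(F(t))=0$ for $t>N$ by this sequence. By (1.4), $\Psi(F)=\Phi_0(M)[-N-1]$.

Theorem 1.2 gives a triangle $Z\to{\cal O}_x\to Z'$ with $Z\in\Phi_0\mathbf T$. Here $Z'$ is an iterated extension of $v$ objects, each a sum of shifts of one of ${\cal O}_G(1-v),\dots,{\cal O}_G$. By (1.4), $\rho_0(Z')=0$. Hence $\rho_0(Z)=M$, and so $Z=\Psi(F)[N+1]$.

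Suppose that $F$ is a direct summand of an object of $\mathbf C*\dots*\mathbf C$. Taking stalks, the residue field $\mathbb C$ of ${\cal O}_{G,x}$ becomes a direct summand of an iterated extension $W$ of $d+v=N$ sums of shifted free modules.

A morphism $\mathbb C[i]\to\mathbb C[i+1]$ kills every map from a shifted free module. By induction on the number of factors, a product of $N$ classes in ${\rm Ext}^1(\mathbb C,\mathbb C)$ kills the split projection $W\to\mathbb C$. Every such product is therefore zero. This is false, because ${\rm Ext}^\bullet_{{\cal O}_{G,x}}(\mathbb C,\mathbb C)$ is an exterior algebra on $N$ generators of degree one. ∎

**Definition.** For $0\le p\le d$, a bundle is *of type $(p)$* if it is a direct sum of line bundles and of twists of indecomposable summands of $P[p]$.

Each type involves, besides ${\cal O}_G$, only $\binom{n+1}{k+1}-(n+1)$ homogeneous bundles and their twists. For type $(0)$ these are the basic bundles. We come to the main result.

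**Theorem 3.5.** *Let $1\le k\le n-2$ and $d=k(n-k-1)-1$. For a vector bundle $F$ on $G(k,n)$, the following conditions are equivalent:*

*a) $F$ has no intermediate cohomology.*

*b) For some direct sum of line bundles $L$, there is a filtration*
$$0=F_{-1}\subset F_0\subset\dots\subset F_d=F\oplus L$$
*with $F_p/F_{p-1}$ of type $(p)$.*

*When they hold, there is an exact sequence*
$$0\to{\cal G}_d\to\dots\to{\cal G}_1\to{\cal G}_0\to F\to0$$
*with every ${\cal G}_p$ of type $(0)$.*

*Neither the filtration nor the resolution can be shortened for all such $F$. This remains so if their terms may be sums of twists of members of any fixed countable set of coherent sheaves, and $F$ is only required to be a direct summand of the result.*

*Proof.* Bundles of type $(p)$ are ACM, so b) implies a). The assertions on optimality follow from Proposition 3.4.

Assume a). By Lemma 3.1, $F$ lies in the $*$-product of the classes $\mathbf P(j)[p]$, with $|j|\le c$ and $0\le p\le d$. The factors are ordered first by decreasing $j$ and then by increasing $p$. If $j>j'$ and $p\ge p'$, Theorem 2.5 a) gives
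$${\rm Hom}_{\mathbf T}\big(P(j')[p'],P(j)[p+1]\big)=\underline{\rm Ext}^{\,j-j'+p-p'+1}(P,\sigma^{j-j'}P)=0.$$

Whenever a factor $(j,p)$ precedes a factor $(j',p')$ with $p>p'$, we have $j>j'$. By (1.5), we can therefore sort the factors by increasing $p$, keeping the order of those with equal $p$. By the same vanishing, the extensions among the factors with equal $p$ split. Writing $\mathbf W$ for the class of bundles of type $(0)$, we conclude that
$$F\in\mathbf W*\mathbf W[1]*\dots*\mathbf W[d].\tag{3.2}$$

By (1.2) with $q=1$, each of the successive triangles in (3.2) is realized by an extension of bundles. This produces a bundle filtered as in b) and isomorphic to $F$ in $\mathbf T$. The two become isomorphic bundles after adding line bundles to each, which proves b).

Finally, (3.2) gives a triangle ${\cal G}_0\to F\to F'[1]$ with ${\cal G}_0\in\mathbf W$ and $F'\in\mathbf W*\dots*\mathbf W[d-1]$. After adding line bundles to ${\cal G}_0$, we can represent the first map by a morphism which is surjective on $H^0_*$. Its kernel is an ACM bundle isomorphic to $F'$ in $\mathbf T$. After $d$ such steps the kernel is isomorphic in $\mathbf T$ to a bundle of type $(0)$, so it is itself of type $(0)$. This is ${\cal G}_d$. ∎

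## References

[AH] Achar, P. – Hardesty, W., *Co-t-structures on derived categories of coherent sheaves and the cohomology of tilting modules*, Represent. Theory **28** (2024).

[AG] Arrondo, E. – Graña, B., *Vector bundles on $G(1,4)$ without intermediate cohomology*, J. Algebra **214** (1999), 128–142.

[AM] Arrondo, E. – Malaspina, F., *Cohomological characterization of vector bundles on Grassmannians of lines*, arXiv:0902.2897.

[AT] Arrondo, E. – Tocino, A., *Cohomological characterization of universal bundles of $G(1,n)$*, arXiv:2409.18623.

[AE] Avramov, L. – Eisenbud, D., *Regularity of modules over a Koszul algebra*, J. Algebra **153** (1992), 85–90.

[B] Buchweitz, R.O., *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. **262**, AMS, 2021.

[BGS] Buchweitz, R.O. – Greuel, G.M. – Schreyer, F.O., *Cohen–Macaulay modules on hypersurface singularities II*, Invent. Math. **88** (1987), 165–182.

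[CM] Costa, L. – Miró-Roig, R.M., *Homogeneous ACM bundles on a Grassmannian*, Adv. Math. **289** (2016), 95–113.

[D] Doyle, B., *Homological projective duality for the Plücker embedding of the Grassmannian*, preprint, 2021.

[Fo] Fonarev, A., *On minimal Lefschetz decompositions for Grassmannians*, arXiv:1108.2292; Izv. Math. **77** (2013).

[Fu] Fulton, W., *Young tableaux*, Cambridge Univ. Press, 1997.

[Ge] Gélinas, V., *Contributions to the stable derived categories of Gorenstein rings*, thesis, Toronto, 2018; arXiv:2610.32074.

[Ha] Hanihara, N., *Non-commutative resolutions for Segre products and Cohen–Macaulay rings of hereditary representation type*, arXiv:2303.14625.

[HZ] Happel, D. – Zacharia, D., *A homological characterization of piecewise hereditary algebras*, Math. Z. **260** (2008), 177–185.

[HIO] Herschend, M. – Iyama, O. – Oppermann, S., *$n$-representation infinite algebras*, Adv. Math. **252** (2014), 292–342.

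[Ho] Horrocks, G., *Vector bundles on the punctured spectrum of a local ring*, Proc. London Math. Soc. (3) **14** (1964), 689–713.

[IM] Inamdar, S.P. – Mehta, V.B., *Frobenius splitting of Schubert varieties and linear syzygies*, Amer. J. Math. **116** (1994), 1569–1586.

[IT] Iyama, O. – Takahashi, R., *Tilting and cluster tilting for quotient singularities*, Math. Ann. **356** (2013), 1065–1105.

[Ka] Kapranov, M., *On the derived categories of coherent sheaves on some homogeneous spaces*, Invent. Math. **92** (1988), 479–508.

[Ke] Keller, B., *Deriving DG categories*, Ann. Sci. École Norm. Sup. **27** (1994), 63–102.

[Kn] Knörrer, H., *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. **88** (1987), 153–164.

[Ol] Olander, N., *Fully faithful functors and dimension*, arXiv:2110.09256.

[Or] Orlov, D., *Derived categories of coherent sheaves and triangulated categories of singularities*, arXiv:math/0503632; Progr. Math. **270** (2009), 503–531.

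[Ot] Ottaviani, G., *Some extensions of Horrocks criterion to vector bundles on Grassmannians and quadrics*, Ann. Mat. Pura Appl. (IV) **155** (1989), 317–341.

[P] Priddy, S., *Koszul resolutions*, Trans. Amer. Math. Soc. **152** (1970), 39–60.

[Ri] Ringel, C.M., *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. **208** (1991), 209–223.

[Ro] Rouquier, R., *Dimensions of triangulated categories*, J. K-Theory **1** (2008), 193–256.

[SV] Špenko, Š. – Van den Bergh, M., *Non-commutative resolutions of quotient singularities for reductive groups*, Invent. Math. **210** (2017), 3–67.

[W] Weyman, J., *Cohomology of vector bundles and syzygies*, Cambridge Univ. Press, 2003.
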